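\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fK}{\mathfrak K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
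\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gau}{Gau}

\begin{document}

\title{Norm continuous Banach representations of\\ Lie algebras of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fK\to X$ be a smooth Lie algebra bundle. For compact semisimple fibers, Janssens and Neeb proved that the irreducible norm continuous unitary representations of $\Gamma(\fK)$ are finite tensor products of evaluation representations. We prove this for all topologically irreducible norm continuous representations on Banach spaces, provided that the fiber is perfect, and this condition is necessary. Their description of the representations of $\Gamma_c(\fK)$ by infinite tensor products extends in the same way.

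More generally, let $\fl$ be a Lie algebra over a commutative algebra $\cA$ which is finitely generated as a module. If the lower central series of $\fl$ is stationary, then every irreducible Banach representation with scalar commutant is a finite tensor product of evaluation representations and a character. No continuity is assumed. For finitely generated $\cA$ this criterion is exact: if the series is not stationary, then $\fl$ has a representation on $\ell^2$ by quasinilpotent operators which generate a strongly dense subalgebra of $B(\ell^2)$. The key to the classification is that the stable term of the lower central series generates a PI-algebra in every Banach representation.\\

\noindent{\em Keywords:} bounded representation, evaluation representation, Lie algebra bundle, lower central series, polynomial identity
\end{abstract}

\section*{Introduction}

A norm continuous representation of a locally exponential Lie group on a Banach space $E$ can be differentiated to a homomorphism of its Lie algebra into the algebra $B(E)$ of bounded operators. We call such Lie algebra homomorphisms {\it bounded representations}. This paper is about the bounded representations of Lie algebras of sections, which include the Lie algebras of gauge groups.

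Let $\fK\to X$ be a smooth Lie algebra bundle with compact semisimple fiber $\fk$. Janssens and Neeb \cite{JN13} showed that each irreducible continuous bounded {\it unitary} representation of $\Gamma(\fK)$ is a finite tensor product of evaluation representations $s\mapsto\rho_x(s(x))$. For the Lie algebra $\Gamma_c(\fK)$ of compactly supported sections, they showed that the irreducible and the factor representations of this kind factor through infinite tensor products of matrix algebras. Both results rest on their classification for $\fk\otimes_\R\cA_\R$, where $\cA_\R$ is a unital commutative continuous inverse algebra.

We show that unitarity is not needed. {\it If the fiber of $\fK$ is perfect, then every topologically irreducible continuous bounded representation of $\Gamma(\fK)$ on a Banach space is a finite tensor product of evaluation representations.} For every other fiber this is false (Theorem~\ref{thm:smooth}). For perfect fibers, the corresponding representations of $\Gamma_c(\fK)$ are exactly the irreducible Banach representations of the algebraic tensor products $\bigotimes_{x\in\bx}\End(V_x)$, where $\bx\subseteq X$ is locally finite (Theorem~\ref{thm:compact}).

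The natural setting for these results is a Lie algebra $\fl$ over a commutative unital complex algebra $\cA$, finitely generated as an $\cA$-module. We assume no topology on $\cA$ and no local triviality, and the fibers may be arbitrary. Our central result is that the lower central series of $\fl$ decides whether the classification holds.
\begin{itemize}
\item {\it If the lower central series is stationary, then every irreducible bounded representation with scalar commutant is a finite tensor product of evaluation representations and a character} (Theorem~\ref{thm:main}).
\item {\it If it is not stationary and $\cA$ is finitely generated, then $\fl$ has an irreducible bounded representation on $\ell^2$ with scalar commutant in which all operators are quasinilpotent} (Theorem~\ref{thm:wild}). It is not a finite or infinite tensor product of evaluation representations.
\end{itemize}
The first statement contains the classification for $\fk\otimes_\R\cA_\R$. It also applies to analytic and algebraic Lie algebra bundles without a flat connection, which answers the question at the end of \cite[\S6.4]{JN13}. The second shows that the non-unitary theory breaks down for the non-unital algebras of analytic functions discussed there.

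The method of \cite{JN13} uses highest weights, orthogonal projections and von Neumann algebras. In our setting there is no inner product, and $\fl$ need not have a root decomposition. Instead we consider products
\[
\prod_{i=1}^n e^{s_i\pi(z)}\pi(y_i)e^{-s_i\pi(z)},\qquad s_i\in\C,\quad |s_i|\le t .
\]
The obvious bound for their norm is $e^{O(tn)}$. If the factors may be reordered, then we can arrange the $s_i$ along a short tour through the disc, and the bound drops to $e^{O(t\sqrt n)}$. For large $n$ this gain forces exact identities. They imply that the stable term of the lower central series generates a PI-algebra in {\it every} bounded representation, irreducible or not (Theorem~\ref{thm:pi}).

The paper is organized as follows. Section~\ref{sec:1} provides a B\'ezout identity with exponential bounds. In Section~\ref{sec:2} we combine it with the estimate above to obtain the polynomial identities. Section~\ref{sec:3} derives the classification in the stationary case, and Section~\ref{sec:4} treats $\Gamma(\fK)$ and $\Gamma_c(\fK)$. Section~\ref{sec:5} contains the construction for the non-stationary case.

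We close with some remarks on earlier work. Before \cite{JN13}, Neeb and Sepp\"anen \cite{NS11} had treated the unitary representations of $C(X,\fk)$ by Borel--Weil theory over commutative Banach algebras. Irreducible representations which are {\it assumed} to be finite-dimensional were classified by Neher, Savage and Senesi \cite{NSS12} for equivariant map algebras, and by Lau and Pianzola \cite{LP13} and Lau \cite{La14} for twisted forms and twisted current algebras. Our Lemma~\ref{lem:fd} is the standard argument from that theory. What is new here is that finite-dimensionality follows from boundedness.

For finite-dimensional Lie algebras, bounded representations are the subject of the book \cite{BS01}. Taylor \cite{Ta72} proved that a semisimple Lie algebra generates a finite-dimensional algebra in each of them, and Aristov \cite{Ar22} determined when a finite-dimensional Lie algebra generates a Banach PI-algebra. For $\cA=\C$, Theorem~\ref{thm:pi}(i) contains Taylor's theorem. An associative precursor of the examples in Section~\ref{sec:5} is the nil operator algebra with semisimple norm closure of Hadwin, Nordgren, Radjabalipour, Radjavi and Rosenthal \cite{H-R86}.

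\tableofcontents

\subsection*{Notation and terminology}

All algebras are complex, and real Lie algebras are replaced by their complexifications. The letter $\cA$ denotes a commutative unital algebra. A {\it Lie $\cA$-algebra} is an $\cA$-module $\fl$ with an $\cA$-bilinear Lie bracket. It is {\it module-finite} if it is finitely generated as an $\cA$-module. The lower central series is given by $C^1\fl=\fl$ and $C^{k+1}\fl=[\fl,C^k\fl]$. It is {\it stationary} if $C^k\fl=C^{k+1}\fl$ for some $k$, and then we denote this term by $\fl^\infty$.

A {\it bounded representation} of $\fl$ is a complex linear Lie algebra homomorphism $\pi\colon\fl\to B(E)$, where $E\neq0$ is a Banach space. In contrast to \cite{JN13}, continuity of $\pi$ is not part of the definition. When we require it, it refers to the norm topology of $B(E)$. For $\fj\subseteq\fl$, let $R(\fj)$ be the unital algebra generated by $\pi(\fj)$, without taking a closure, and put $R:=R(\fl)$. We call $\pi$
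\begin{itemize}
\item {\it irreducible} if $0$ and $E$ are the only closed invariant subspaces,
\item {\it prime} if $aRb=0$ with $a,b\in R$ implies $a=0$ or $b=0$,
\item {\it factorial} if it is prime and the center $Z(R)$ is $\C\1$.
\end{itemize}
An irreducible representation is prime, because $RbE$ spans a dense subspace for $b\ne0$. If its commutant is $\C\1$, it is therefore factorial. Unitary factor representations of a real form are factorial as well, since $aRb=0$ implies $aR''b=0$ and factors are prime.

\section{B\'ezout identities with exponential bounds}\label{sec:1}

In Section~\ref{sec:2} we need to write the elements of an ideal $\fj=[\fl,\fj]$ in the form $\sum_l(\ad z_l)^ky_l$, where the $z_l$ are fixed and the $y_l$ grow at most exponentially in $k$. Here we prove the algebraic and the analytic part of this statement.

\begin{lem}\label{lem:engel}
Let $\fl$ be a Lie $\cA$-algebra, let $\fj\subseteq\fl$ be a finitely generated $\cA$-submodule with $[\fl,\fj]=\fj$, and let $m\ge1$. Then there are $z_1,\dots,z_r\in\fl$ with $\fj=\sum_{l=1}^r(\ad z_l)^m\fj$.
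\end{lem}

\begin{proof}
Consider the $\cA$-submodule $\fj':=\sum_{z\in\fl}(\ad z)^m\fj$. The operator $[\ad y,(\ad z)^m]$ is the coefficient of $s$ in the polynomial $(\ad(z+s[y,z]))^m$, so it maps $\fj$ into $\fj'$. Hence $\fj'$ is an ideal. If $\fj'\ne\fj$, then $W:=\fj/(\fj'+\fm\fj)$ is non-zero for some maximal ideal $\fm$ of $\cA$. It is a finite-dimensional vector space over $\cA/\fm$ on which $\fl$ acts by nilpotent operators. Engel's Theorem gives $\fl W\ne W$, contradicting $[\fl,\fj]=\fj$. Thus $\fj'=\fj$, and finitely many $z$ suffice because $\fj$ is finitely generated.
\end{proof}

We use the following case of Skoda's division theorem (\cite[Th\'eor\`eme~1]{Sk72}). Let $\Omega\subseteq\C^d$ be a polydisc, let $g=(g_1,\dots,g_p)$ be holomorphic on $\Omega$ with $\inf_\Omega|g|>0$, and put $q:=\min(d,p-1)$. Then there is a holomorphic $h=(h_1,\dots,h_p)$ with
\begin{equation}\label{eq:skoda}
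\sum_i g_ih_i=1\quad\text{and}\quad\int_\Omega|h|^2|g|^{-4q}\le2\int_\Omega|g|^{-4q-2}.
\end{equation}

\begin{prop}\label{prop:bezout}
Let $\cB$ be a commutative unital Banach algebra and let $P_1,\dots,P_r$, $S_1,\dots,S_r$, $V\in M_m(\cB)$ satisfy $\sum_lP_l^mS_l+V=\1$. Then there is a constant $C$ such that, for every $k\ge1$, the block matrix
\[
T_k:=(P_1^k\,|\,\cdots\,|\,P_r^k\,|\,V)
\]
has a right inverse over $\cB$ of norm at most $C^k$.
\end{prop}

\begin{proof}
Let $t>0$ exceed the norms of all entries of the $P_l$ and $S_l$. Replace these entries by independent variables $w\in\C^d$, $d=2rm^2$, and put $V(w):=\1-\sum_lP_l(w)^mS_l(w)$. Let $\Omega$ be the polydisc of radius $3t$. Below, $C$ stands for various constants which do not depend on $k$.

We first show that $T_k(w)$ has a right inverse of norm at most $C^k$ for each $w\in\overline\Omega$. By compactness it suffices to work near a point $w_0$. Choose an annulus $D=\{c<|\zeta|<c'\}$, $c>0$, which contains all non-zero eigenvalues of all $P_l(w_0)$. For $w$ near $w_0$ and $k\ge0$, put
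\[
Q_{l,k}(w):=\frac1{2\pi i}\int_{\partial D}\zeta^{-k}(\zeta-P_l(w))^{-1}\,d\zeta .
\]
Then $P_l^kQ_{l,k}=Q_{l,0}$ and $\|Q_{l,k}\|\le Cc^{-k}$. The spectral projection $Q_{l,0}(w_0)$ has the same range as $P_l(w_0)^m$. Therefore $(Q_{1,0}|\cdots|Q_{r,0}|V)$ is surjective at $w_0$, and so it has a bounded right inverse near $w_0$. Multiplying this right inverse by $\mathrm{diag}(Q_{1,k},\dots,Q_{r,k},\1)$ proves the claim.

Let $g=(g_I)$ be the vector of $m\times m$ minors of $T_k(w)$. Its number of components does not depend on $k$. The claim and the Cauchy--Binet formula give $C^{-k}\le|g|\le C^k$ on $\Omega$. By \eqref{eq:skoda} and the mean value inequality, there are holomorphic functions $h_I$ with $\sum_Ig_Ih_I=1$ and $|h_I|\le C^k$ on the polydisc of radius $2t$. Cramer's rule gives polynomial matrices $Y_I$ with $T_kY_I=g_I\1$ and $\|Y_I\|\le C^k$ on $\Omega$. Hence $Y:=\sum_Ih_IY_I$ is a holomorphic right inverse of $T_k$. By Cauchy's inequalities, its Taylor coefficients satisfy $\sum_\alpha\|Y_\alpha\|t^{|\alpha|}\le C^k$. We may therefore substitute the given elements of $\cB$ for $w$.
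\end{proof}

\section{Polynomial identities in bounded representations}\label{sec:2}

Throughout this section $\fl$ is a Lie $\cA$-algebra, $\pi\colon\fl\to B(E)$ is a bounded representation, and $\fj\subseteq\fl$ satisfies
\begin{equation}\label{eq:J}
\fj=\cA x_1+\dots+\cA x_m\quad\text{and}\quad[\fl,\fj]=\fj .
\end{equation}
We do not assume that $\fl$ is module-finite. All results are trivial if $\pi(\fj)=0$, so we exclude this case in the proofs.

\subsection{A vanishing criterion}

The representation itself supplies the topology that we need.

\begin{lem}\label{lem:norm}
There is a seminorm on $\fj$, with Hausdorff completion $\hat\fj$, such that:
\begin{itemize}
\item[\rm(i)] The map $\pi|_\fj$, the operators $\ad z$ for $z\in\fl$, and the multiplications by elements of $\cA$ are bounded, and hence extend to $\hat\fj$.
\item[\rm(ii)] There are $z_1,\dots,z_r\in\fl$ and $C>0$ such that every $y\in\fj$ can be written in $\hat\fj$, for every $k\ge1$, as
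\[
y=\sum_{l=1}^r(\ad z_l)^ky_l\quad\text{with}\quad\sum_l\|y_l\|\le c_yC^k,
\]
where $c_y$ does not depend on $k$.
\end{itemize}
\end{lem}

\begin{proof}
Put $p(a):=\max_j\|\pi(ax_j)\|$ for $a\in\cA$. By \eqref{eq:J} we can write $x_j=\sum_i[z_{ji},x_i]$ with $z_{ji}\in\fl$. From
\[
\pi(abx_j)=\sum_i[\pi(bz_{ji}),\pi(ax_i)]
\]
we see that multiplication by $b$ is bounded on $(\cA,p)$. Let $\|b\|$ be its operator norm. This is a submultiplicative seminorm with $\|1\|=1$ and $p(b)\le p(1)\|b\|$. Let $\cB$ be the Hausdorff completion of $(\cA,\|\cdot\|)$.

Give $\cA^m$ the seminorm $\sum_j\|a_j\|$, and give $\fj$ the quotient seminorm for the map $q\colon\cA^m\to\fj$, $(a_j)\mapsto\sum_ja_jx_j$. Then $\|\pi(y)\|\le p(1)\|y\|$. Every $\cA$-linear endomorphism of $\fj$ lifts to a matrix over $\cA$ and is therefore bounded. This proves (i).

Choose $z_l$ as in Lemma~\ref{lem:engel} and lifts $P_l\in M_m(\cA)$ of $\ad z_l$. Then $\1=\sum_lP_l^mS_l+V$ for suitable $S_l,V\in M_m(\cA)$ with $qV=0$. Proposition~\ref{prop:bezout} gives $\1=\sum_lP_l^kS_{l,k}+VS_{0,k}$ over $\cB$, with $\|S_{l,k}\|\le C^k$. Extend $q$ to a map $\cB^m\to\hat\fj$. For $y=q(v)$, the elements $y_l:=q(S_{l,k}v)$ satisfy (ii).
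\end{proof}

The next lemma is the classical strip estimate for the traveling salesman problem (cf.\ \cite{Fe55}).

\begin{lem}\label{lem:tour}
Any $n\ge1$ complex numbers of modulus at most $t$ can be numbered so that
\[
|s_1|+|s_2-s_1|+\dots+|s_n-s_{n-1}|+|s_n|\le11\,t\sqrt n .
\]
\end{lem}

\begin{proof}
Cut $[-t,t]^2$ into $q=\lceil\sqrt n\rceil$ horizontal strips of equal height. Run along their middle lines in alternating directions, which takes length at most $2tq+2t$. Each given point is reached by a detour of length at most $2t/q$. Joining the two ends to $0$ adds at most $3t$. The total is at most $11t\sqrt n$.
\end{proof}

For a tensor $\Theta=\sum_\nu a_{\nu,1}\otimes\dots\otimes a_{\nu,n}\in\cA^{\otimes n}$ and a permutation $\sigma\in S_n$, we define an $n$-linear map on $\fj$ by
\[
F^\Theta_\sigma(y_1,\dots,y_n):=\sum_\nu\pi(a_{\nu,\sigma(1)}y_{\sigma(1)})\cdots\pi(a_{\nu,\sigma(n)}y_{\sigma(n)}).
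\]
These maps differ only in the order in which the factors are multiplied. We show that, for large $n$, the order can only be irrelevant if the maps vanish.

\begin{prop}\label{prop:vanish}
There is an integer $N\ge1$ with the following property. Let $n>N$, let $\Theta\in\cA^{\otimes n}$, and let $Z\subseteq B(E)$ be a closed linear subspace. If $F^\Theta_\sigma-F^\Theta_{\rm id}$ has values in $Z$ for all $\sigma\in S_n$, then $F^\Theta_{\rm id}$ has values in $Z$.
\end{prop}

\begin{proof}
Take $z_l$ and $C$ from Lemma~\ref{lem:norm}. Put $\xi_l:=\ad z_l$ and $\gamma:=1+11\sum_l\|\pi(z_l)\|$, and choose $N\ge(e\gamma C)^2$. By hypothesis, all $F^\Theta_\sigma$ induce the same bounded $n$-linear map $\phi\colon\hat\fj^{\,n}\to B(E)/Z$.

Fix indices $l_1,\dots,l_n$ and elements $y_1,\dots,y_n\in\hat\fj$ of norm at most $1$. Consider the entire function
\[
\Psi(s_1,\dots,s_n):=\phi(e^{s_1\xi_{l_1}}y_1,\dots,e^{s_n\xi_{l_n}}y_n).
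\]
The class $\Psi(s)$ is represented by
\[
\sum_\nu\prod_i e^{s_i\pi(z_{l_i})}\,\pi(a_{\nu,i}y_i)\,e^{-s_i\pi(z_{l_i})},
\]
where we may choose the order of the factors, depending on $s$. Suppose that all $|s_i|\le t$. We put the factors with the same value of $l_i$ next to each other, and we order each of these groups as in Lemma~\ref{lem:tour}. Within the group with $l_i=l$, neighboring exponentials combine to $e^{(s_j-s_i)\pi(z_l)}$. Hence
\[
\|\Psi(s)\|\le Ke^{\gamma t\sqrt n},
\]
where $K$ does not depend on $t$, the $l_i$ or the $y_i$. Cauchy's inequality with $t:=k\sqrt n/\gamma$ now gives
\[
\|\phi(\xi_{l_1}^ky_1,\dots,\xi_{l_n}^ky_n)\|
=\|\partial_1^k\cdots\partial_n^k\Psi(0)\|
\le K\,(k!)^n\,t^{-kn}e^{kn}
\le K\Big(\frac{e\gamma}{\sqrt n}\Big)^{kn}.
\]
For arbitrary $y_1,\dots,y_n\in\fj$, we insert the decompositions of Lemma~\ref{lem:norm}(ii) and obtain
\[
\|\phi(y_1,\dots,y_n)\|\le Kc_{y_1}\cdots c_{y_n}\Big(\frac{e\gamma C}{\sqrt n}\Big)^{kn}\quad\text{for all }k\ge1.
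\]
Since $n>N$, the right hand side tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Capelli identities}

The $n$-th {\it Capelli polynomial} is
\[
c_n(w_1,\dots,w_n;b_1,\dots,b_{n-1}):=\sum_{\tau\in S_n}\sgn(\tau)\,w_{\tau(1)}b_1w_{\tau(2)}\cdots b_{n-1}w_{\tau(n)}.
\]
We use it to define a notion of rank, as is customary in PI-theory since the work of Razmyslov. For a subspace $W\subseteq R$, we write $\rk W\le d$ if $c_{d+1}(w;b)=0$ for all $w_i\in W$ and $b_i\in R$.

\begin{lem}\label{lem:rank}
If $\rk V\le d$ and $\rk W\le d'$, then $\rk(V+W)\le d+d'$ and $\rk(\operatorname{span}VW)\le dd'$.
\end{lem}

\begin{proof}
For the sum, we may assume that each of the $d+d'+1$ alternating arguments lies in $V$ or in $W$. Then $d+1$ of them lie in $V$, or $d'+1$ of them lie in $W$. If we group the terms according to the positions of the remaining arguments, each group vanishes.

For the product, let $n=dd'+1$ and fix $b_1,\dots,b_{n-1}\in R$. Define a linear map $\Lambda\colon V^{\otimes n}\otimes W^{\otimes n}\to R$ by
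\[
(v_1\otimes\dots\otimes v_n)\otimes(w_1\otimes\dots\otimes w_n)\mapsto v_1w_1b_1v_2w_2\cdots b_{n-1}v_nw_n.
\]
It vanishes on tensors which are alternating in $d+1$ of the $V$-factors or in $d'+1$ of the $W$-factors. We have to show that it vanishes on the sign-isotypic component for the diagonal action of $S_n$. This component lies in $\bigoplus_\lambda(V^{\otimes n})_\lambda\otimes(W^{\otimes n})_{\lambda'}$, where the subscripts denote isotypic components and $\lambda'$ is the transpose of the Young diagram $\lambda$. If $\lambda$ has $p$ rows, then $(V^{\otimes n})_\lambda$ is spanned by tensors which are alternating in $p$ factors, and the same holds for $W$. Since $n>dd'$, the diagram $\lambda$ has more than $d$ rows or more than $d'$ columns.
\end{proof}

\begin{thm}\label{thm:pi}
Let $\pi$ be a bounded representation of the Lie $\cA$-algebra $\fl$, and let $\fj$ satisfy \eqref{eq:J}. Then there is an integer $N$ such that:
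\begin{itemize}
\item[\rm(i)] The products of at most $N$ elements of $\pi(\fj)$ span a norm dense subspace of $R(\fj)$.
\item[\rm(ii)] For $n=N+1$ and all $a_i\in\cA$, $y_i\in\fj$ and $b_i\in R$, we have
\begin{equation}\label{eq:alt}
\sum_{\tau\in S_n}\sgn(\tau)\,\pi(a_{\tau(1)}y_1)\,b_1\,\pi(a_{\tau(2)}y_2)\cdots b_{n-1}\,\pi(a_{\tau(n)}y_n)=0 .
\end{equation}
\item[\rm(iii)] $\rk R(\fj)\le\sum_{i=0}^N(mN)^i$.
\end{itemize}
In particular, a perfect module-finite Lie $\cA$-algebra generates a PI-algebra in each of its bounded representations.
\end{thm}

\begin{proof}
Take $N$ from Proposition~\ref{prop:vanish} and put $n:=N+1$. Let $R_k$ be the span of the products of at most $k$ elements of $\pi(\fj)$.

(i) Reordering a product of $n$ elements of $\pi(\fj)$ changes it by an element of $R_N$. The proposition, with $\Theta=1\otimes\dots\otimes1$ and $Z=\overline{R_N}$, gives $R_{N+1}\subseteq\overline{R_N}$. So $\overline{R_N}$ is invariant under left multiplication by $\pi(\fj)$, and hence contains $R(\fj)$.

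(ii) Let $\Theta:=\sum_\tau\sgn(\tau)\,a_{\tau(1)}\otimes\dots\otimes a_{\tau(n)}$. Suppose that the factors containing $y_i$ and $y_j$ are adjacent in $F^\Theta_\sigma$. Interchanging them changes $F_\sigma^\Theta$ by a sum over $\tau$ in which these two factors are replaced by $\pi(a_{\tau(i)}a_{\tau(j)}[y_i,y_j])$. In this sum the terms for $\tau$ and $\tau\circ(i\,j)$ cancel. Hence $F^\Theta_\sigma$ does not depend on $\sigma$, and the proposition with $Z=0$ gives \eqref{eq:alt} for $b_1=\dots=b_{n-1}=\1$. The general case follows by moving the $b_i$ to the right with the relation
\[
\pi(z)\pi(ay)=\pi(ay)\pi(z)+\pi(a[z,y]),\qquad z\in\fl,\ a\in\cA,\ y\in\fj.
\]

(iii) Taking $y_1=\dots=y_n=x_j$ in \eqref{eq:alt}, we get $\rk\pi(\cA x_j)\le N$. Lemma~\ref{lem:rank} gives $\rk\pi(\fj)\le mN$, and then $\rk R_N\le\sum_{i=0}^N(mN)^i$. By (i) and continuity, this bound also holds for $R(\fj)$.
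\end{proof}

\section{Lie algebras with stationary lower central series}\label{sec:3}

In this section we apply the structure theory of prime PI-algebras to classify the factorial representations.

\subsection{Evaluation representations}

\begin{defn}
(a) We call a representation $(\rho,V)$ of a Lie algebra {\it reduced} if it is irreducible, $2\le\dim V<\infty$, and all $\rho(z)$ are traceless. For a finite-dimensional Lie algebra, these are the non-trivial finite-dimensional irreducible representations of its quotient by the solvable radical.

(b) The {\it fiber} of a Lie $\cA$-algebra $\fl$ at a unital homomorphism $\chi\colon\cA\to\C$ is $\fl_\chi:=\fl/(\ker\chi)\fl$. Let $\ev_\chi\colon\fl\to\fl_\chi$ be the quotient map. For a finite set $\bx$ of such homomorphisms and reduced representations $(\rho_\chi,V_\chi)$ of the $\fl_\chi$, we write
\[
\pi_{\bx,\rho}:=\bigotimes_{\chi\in\bx}\rho_\chi\circ\ev_\chi
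\]
for the tensor product representation on $V_\bx:=\bigotimes_{\chi\in\bx}V_\chi$. For $\bx=\emptyset$ this is the zero representation on $\C$.

(c) A {\it character of $\fl$} is a linear functional $\mu$ which vanishes on $[\fl,\fl]$.
\end{defn}

\begin{lem}\label{lem:fd}
The reduced representations of a Lie $\cA$-algebra $\fl$ are, up to equivalence, exactly the $\pi_{\bx,\rho}$ with $\bx\ne\emptyset$. The class of $\pi_{\bx,\rho}$ determines $\bx$ and the classes of the $\rho_\chi$.
\end{lem}

\begin{proof}
The image of a reduced representation is semisimple, say $\bigoplus_i\fs_i$ with $\fs_i$ simple. The representation is thus a tensor product of uniquely determined non-trivial irreducible representations of the $\fs_i$. If $z$ lies in the kernel of $\fl\to\fs_i$ and $a\in\cA$, then $[az,\fl]=[z,a\fl]$ lies in this kernel, and hence so does $az$. Therefore $\cA$ acts on $\fs_i$. By Schur's Lemma it acts through a homomorphism $\chi_i\colon\cA\to\C$. Collecting the factors with the same $\chi_i$ gives the required form, and also its uniqueness. Conversely, $\pi_{\bx,\rho}$ is irreducible because $\fl\to\bigoplus_{\chi\in\bx}\fl_\chi$ is surjective by the Chinese Remainder Theorem.
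\end{proof}

\subsection{Classification of factorial representations}

We need two facts on prime rings. First, a unital prime ring $R$ embeds in its central closure $R\F$. This is a prime ring whose center is a field $\F$, the extended centroid of $R$. Elements $w_1,\dots,w_n\in R$ are linearly dependent over $\F$ if and only if $c_n(w;b)=0$ for all $b_i\in R$ (\cite[\S2.3]{BMM96}). Second, by the Posner--Rowen Theorem, a prime PI-algebra whose center is a field is simple and finite-dimensional over that field (\cite{Ro73}).

\begin{prop}\label{prop:split}
Let $\fj\subseteq\fl$ satisfy \eqref{eq:J}, and let $\pi$ be a prime bounded representation of $\fl$. Suppose that $\pi$ is factorial or that $\dim\pi(\fj)<\infty$. Then there are data $(\bx,\rho)$ and an algebra isomorphism $\beta\colon\End(V_\bx)\to R(\fj)$ such that
\[
\nu:=\pi-\beta\circ\pi_{\bx,\rho}
\]
is a representation of $\fl$ which commutes with $R(\fj)$ and vanishes on $\fj$. The map $\beta\circ\pi_{\bx,\rho}$, the set $\bx$ and the classes of the $\rho_\chi$ are unique.
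\end{prop}

\begin{proof}
By Theorem~\ref{thm:pi}(iii), the algebra $D:=R(\fj)\F$ is finite-dimensional over $\F$. Each $\ad\pi(z)$, $z\in\fl$, is an $\F$-linear derivation of $D$. In characteristic $0$, derivations preserve the radical $\mathfrak r$ of $D$. Hence $R\mathfrak r=\mathfrak rR$ is a nilpotent ideal of the prime ring $R\F$, and so $\mathfrak r=0$. Thus $D$ is semisimple and its derivations are inner. It follows that $Z(D)$ commutes with $R$, so that $Z(D)=\F$ and $D$ is simple. Consequently $R(\fj)$ is prime and $Z(R(\fj))\subseteq Z(R)$.

If $\pi$ is factorial, the Posner--Rowen Theorem shows that $R(\fj)\cong M_d(\C)$ for some $d$. If $\dim\pi(\fj)<\infty$, then $R(\fj)$ is finite-dimensional by Theorem~\ref{thm:pi}(i), and we reach the same conclusion.

For $z\in\fl$, let $\sigma(z)$ be the unique traceless element of $R(\fj)$ such that $\nu(z):=\pi(z)-\sigma(z)$ commutes with $R(\fj)$. Then $\sigma$ and $\nu$ are Lie algebra homomorphisms. We have $\nu(\fj)\subseteq Z(R(\fj))=\C\1$, and therefore $\nu(\fj)=[\nu(\fl),\nu(\fj)]=0$. So $\sigma(\fj)=\pi(\fj)$ generates $M_d(\C)$. If $d=1$, we take $\bx=\emptyset$. Otherwise $\sigma$ is a reduced representation on $\C^d$, and Lemma~\ref{lem:fd} completes the proof.
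\end{proof}

\begin{lem}\label{lem:nilp}
Let $\pi=\sigma+\nu$ be factorial, where $\sigma$ and $\nu$ are commuting representations with values in $R$. If the Lie algebra $\nu(\fl)$ is nilpotent, then $\nu=\mu\1$ for a character $\mu$.
\end{lem}

\begin{proof}
The center of $\nu(\fl)$ lies in $Z(R)=\C\1$. If $\nu(\fl)$ were not abelian, its center would contain a non-zero commutator. Then $[P,Q]=\1$ for two bounded operators, which is impossible by the Wintner--Wielandt Theorem.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cA$ be any commutative unital algebra, and let $\fl$ be a module-finite Lie $\cA$-algebra with stationary lower central series. Then every factorial bounded representation $\pi$ of $\fl$ is equivalent to
\[
(\pi_{\bx,\rho}+\mu\1)\otimes\1\quad\text{on}\quad V_\bx\otimes E',
\]
where $\bx$ is finite, $\mu$ is a character of $\fl$ and $E'$ is a Banach space. The set $\bx$, the classes of the $\rho_\chi$ and $\mu$ are determined by $\pi$. In particular, the irreducible bounded representations with scalar commutant are exactly the finite-dimensional representations $\pi_{\bx,\rho}+\mu\1$.
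\end{thm}

\begin{proof}
The ideal $\fj:=\fl^\infty=C^k\fl$ is generated over $\cA$ by the $k$-fold brackets of a finite generating set of $\fl$, so it satisfies \eqref{eq:J}. Since $\fl/\fj$ is nilpotent, Proposition~\ref{prop:split} and Lemma~\ref{lem:nilp} give $\pi=\beta\circ\pi_{\bx,\rho}+\mu\1$. The images under $\beta$ of a system of matrix units yield the decomposition $E\cong V_\bx\otimes E'$. Finally, $\mu(z)$ is the normalized trace of $\pi(z)$ in the matrix algebra $R$, so uniqueness follows from Lemma~\ref{lem:fd}.
\end{proof}

\begin{ex}\label{ex:stat}
(a) For every finite-dimensional Lie algebra $\fg$, we have $C^k(\fg\otimes\cA)=C^k\fg\otimes\cA$, so the theorem applies to $\fg\otimes\cA$. Suppose that $\fk$ is compact semisimple and that $\pi_{\bx,\rho}$ is unitary on $\fk\otimes_\R\cA_\R$. Then its tensor factors, being traceless, have imaginary spectra on this real form. Each $\chi\in\bx$ is therefore real on $\cA_\R$, since otherwise $\ev_\chi$ would map the real form onto $\fk_\C$. This recovers the classification in \cite[\S2]{JN13}, without any topological assumption.

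(b) The theorem applies to all perfect module-finite Lie algebras, whether or not their fibers are isomorphic to each other.

(c) Let $\fK\to X$ be a locally trivial Lie algebra bundle with any finite-dimensional fiber. It may be continuous over a compact space, smooth or real analytic over a manifold, holomorphic over a Stein manifold, or algebraic and \'etale locally trivial over an affine variety. By the Serre--Swan correspondence in each of these categories, taking sections of vector bundles is exact, preserves tensor products and gives finitely generated modules. Hence $C^k\Gamma(\fK)=\Gamma(C^k\fK)$, and the theorem applies to $\Gamma(\fK)$. No flat connection is required.
\end{ex}

\begin{rem}\label{rem:read}
The assumption on the commutant cannot be omitted for general $\cA$. Read \cite{Re85} constructed a bounded operator $T$ on $\ell^1$ without non-trivial closed invariant subspaces. If $(\rho,V)$ is a reduced representation of a semisimple Lie algebra $\fg$, then $x\otimes f\mapsto\rho(x)\otimes f(T)$ is a representation of $\fg\otimes\C[t]$ on $V\otimes\ell^1$. It generates $\End(V)\otimes\C[T]$ and is therefore irreducible.
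\end{rem}

\section{Lie algebras of smooth sections}\label{sec:4}

We now show that, for continuous representations of smooth sections with perfect fiber, irreducibility alone is enough. We also treat compactly supported sections, which need not form a module-finite Lie algebra.

Let $X\neq\emptyset$ be a $\sigma$-compact smooth manifold, possibly with boundary. Let $\fK\to X$ be a smooth locally trivial Lie algebra bundle with finite-dimensional fiber $\fg$, and let $\fK^\infty$ be the subbundle with fiber $\fg^\infty$. The spaces $\Gamma(\fK)$ and $\Gamma_c(\fK)$ carry their usual Fr\'echet and LF topologies. Both are Lie algebras over $\cA=C^\infty(X)$. The unital homomorphisms $\cA\to\C$ are the evaluations at the points $x\in X$, and the corresponding fibers are the $\fK_x$.

\subsection{Local structure}

For $f\in C_c^\infty(X)$, we put $\fj_f:=f\,\Gamma(\fK^\infty)\subseteq\Gamma_c(\fK)$.

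\begin{lem}\label{lem:local}
The ideal $\fj_f$ of $\fl=\Gamma_c(\fK)$ satisfies \eqref{eq:J}. If $\pi$ is a continuous prime bounded representation of $\Gamma_c(\fK)$, then $\dim\pi(\fj_f)<\infty$.
\end{lem}

\begin{proof}
Choose finitely many $s_i\in\Gamma_c(\fK^\infty)$ and $z_l\in\Gamma_c(\fK)$ which span the fibers of $\fK^\infty$ and $\fK$ near $\supp f$. The brackets $[z_l,s_i]$ also span the fibers of $\fK^\infty$ there. A partition of unity shows that the $fs_i$, and likewise the $[z_l,fs_i]$, generate the $\cA$-module $\fj_f$. This gives \eqref{eq:J}.

The map $T(s):=\pi(fs)$ on $\Gamma(\fK^\infty)$ is a $B(E)$-valued distribution with compact support. Let $N$ be as in Theorem~\ref{thm:pi}, and suppose that $\supp T$ contains $n=N+1$ points. Then there are disjoint open sets $U_i$ and sections $y_i\in\fj_f$ with $\supp y_i\subseteq U_i$ and $\pi(y_i)\ne0$. Choose $a_i\in C_c^\infty(U_i)$ with $a_iy_i=y_i$. In \eqref{eq:alt} only the term $\tau={\rm id}$ survives, so
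\[
\pi(y_1)R\,\pi(y_2)\cdots R\,\pi(y_n)=0.
\]
This contradicts the primeness of $R$. Hence $\supp T$ is finite. By continuity, $\|T(s)\|$ is bounded by a $C^k$-seminorm of $s$ for some $k$. Therefore $T(s)$ depends only on the $k$-jets of $s$ at the finitely many points of $\supp T$.
\end{proof}

\subsection{Classification}

Let $\bx\subseteq X$ be locally finite, and let $(\rho_x,V_x)$ be a reduced representation of $\fK_x$ for each $x\in\bx$. We write $\cM_{\bx,\rho}:=\bigotimes_{x\in\bx}\End(V_x)$ for the algebraic direct limit of the finite tensor products, and $\iota_x$ for the inclusion of the factor at $x$. As in \cite{JN13}, we consider the homomorphism
\[
\eta_{\bx,\rho}\colon\Gamma_c(\fK)\to\cM_{\bx,\rho},\qquad s\mapsto\sum_{x\in\bx}\iota_x\big(\rho_x(s(x))\big).
\]
Since $\rho_x(\fK_x)$ is semisimple, it equals $\rho_x(\fK^\infty_x)$. Therefore
\begin{equation}\label{eq:gen}
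\eta_{\bx,\rho}(\fj_f)\ \text{ generates the unital subalgebra }\ \bigotimes_{x\in\bx,\ f(x)\ne0}\End(V_x).
\end{equation}

\begin{thm}\label{thm:compact}
Let $\pi\colon\Gamma_c(\fK)\to B(E)$ be a bounded representation which satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] $\pi$ is factorial;
\item[\rm(b)] $\fg$ is perfect, and $\pi$ is continuous and prime (for instance, continuous and irreducible).
\end{itemize}
Then $\pi=\beta\circ\eta_{\bx,\rho}+\mu\1$ for a locally finite set $\bx\subseteq X$, reduced representations $\rho_x$, a unital homomorphism $\beta\colon\cM_{\bx,\rho}\to B(E)$ and a character $\mu$. If $\fg$ is perfect, then $\mu=0$. The set $\bx$, the classes of the $\rho_x$ and $\mu$ are unique, and so is $\beta$ once the $\rho_x$ are fixed.

Conversely, every representation of this form is factorial. It is irreducible if and only if $\beta$ is irreducible, and continuous if and only if $\mu$ is continuous.
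\end{thm}

\begin{proof}
Choose $f_n\in C_c^\infty(X)$ such that $f_{n+1}=1$ on $\supp f_n$ and the open sets $X_n:=\{f_n\ne0\}$ cover $X$. The ideals $\fj_{f_n}$ increase, and their union is $\Gamma_c(\fK^\infty)$. By Lemma~\ref{lem:local}, Proposition~\ref{prop:split} applies to each of them in both cases. It gives data $(\bx_n,\rho^n,\beta_n)$ and representations $\nu_n$.

By \eqref{eq:gen}, restricting the data for $n+1$ to the points of $X_n$ gives data as in Proposition~\ref{prop:split} for $\fj_{f_n}$. By uniqueness, $\bx_n=\bx_{n+1}\cap X_n$, and we may choose the data so that $\rho^{n+1}$ extends $\rho^n$ and $\beta_{n+1}$ extends $\beta_n$. Then $\bx:=\bigcup_n\bx_n$ is locally finite, and the $\beta_n$ combine to a homomorphism $\beta\colon\cM_{\bx,\rho}\to R$.

Put $\nu:=\pi-\beta\circ\eta_{\bx,\rho}$. For each $s$, we have $\nu(s)=\nu_n(s)$ when $n$ is large. So $\nu$ is a representation which commutes with $\beta$ and vanishes on $\Gamma_c(\fK^\infty)$. If $\fg$ is perfect, then $\nu=0$. In case (a) we apply Lemma~\ref{lem:nilp}, using that $\Gamma_c(\fK)/\Gamma_c(\fK^\infty)$ is nilpotent.

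By \eqref{eq:gen}, any decomposition $\pi=\beta\circ\eta_{\bx,\rho}+\mu\1$ restricts on each $X_n$ to data as in Proposition~\ref{prop:split}. This proves uniqueness. For the converse, \eqref{eq:gen} gives $R=\beta(\cM_{\bx,\rho})$, which is a simple algebra with center $\C\1$. The map $\beta\circ\eta_{\bx,\rho}$ is continuous because, on sections supported in a fixed compact set, it involves only finitely many evaluations.
\end{proof}

If $\pi$ is a unitary factor representation of a real form, then $R=\beta(\cM_{\bx,\rho})$ is an increasing union of full matrix $*$-algebras. Its norm closure is the UHF algebra which appears in \cite[\S4]{JN13}.

\begin{thm}\label{thm:smooth}
Let $\pi$ be a bounded representation of $\Gamma(\fK)$ which satisfies {\rm(a)} or {\rm(b)}. Then $\pi$ is equivalent to $(\pi_{\bx,\rho}+\mu\1)\otimes\1$ for a finite set $\bx\subseteq X$ and a character $\mu$. Moreover, the following are equivalent:
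\begin{itemize}
\item[\rm(i)] The fiber $\fg$ is perfect.
\item[\rm(ii)] Every continuous irreducible bounded representation of $\Gamma(\fK)$ on a Banach space is equivalent to a finite tensor product $\pi_{\bx,\rho}$ of evaluation representations.
\item[\rm(iii)] Every such representation is finite-dimensional.
\end{itemize}
\end{thm}

\begin{proof}
In case (a) we apply Theorem~\ref{thm:main} and Example~\ref{ex:stat}(c). In case (b), continuity gives an $f\in C_c^\infty(X)$ with $\pi(s)=\pi(fs)$ for all $s$. So $\Gamma_c(\fK)$ and $\Gamma(\fK)$ generate the same algebra $R$. By Theorem~\ref{thm:compact}, $\pi$ is factorial, and we are in case (a).

If $\fg$ is perfect, then so is $\Gamma(\fK)$, and $\mu=0$. Hence (i) implies (ii), which implies (iii). If $\fg$ is not perfect, take a non-zero character $\mu$ of a fiber $\fK_x$ and Read's operator $T$ from Remark~\ref{rem:read}. Then $s\mapsto\mu(s(x))T$ is a continuous irreducible representation on $\ell^1$.
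\end{proof}

\subsection{Gauge groups}

\begin{cor}
Let $P\to X$ be a principal bundle over a compact manifold, whose structure group is a finite-dimensional Lie group with perfect Lie algebra. Then every irreducible norm continuous representation of $\Gau(P)_0$ on a Banach space is finite-dimensional, and its derived representation is some $\pi_{\bx,\rho}$.
\end{cor}

\begin{proof}
The group $\Gau(P)_0$ is locally exponential with Lie algebra $\Gamma(\Ad(P))$. Continuous homomorphisms of locally exponential Lie groups are smooth (\cite[Thm.~IV.1.18]{Ne06}), so the derived representation exists and is continuous. It is irreducible because exponentials generate $\Gau(P)_0$. Now Theorem~\ref{thm:smooth} applies.
\end{proof}

\section{Non-stationary lower central series}\label{sec:5}

This section proves the converse of Theorem~\ref{thm:main}. We write $U$ for the enveloping algebra of the complex Lie algebra $\fl$, and $U_+$ for its augmentation ideal.

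\begin{thm}\label{thm:wild}
Let $\cA$ be finitely generated, and let $\fl$ be a module-finite Lie $\cA$-algebra whose lower central series is not stationary. Then $\fl$ has a bounded representation $\pi$ on $\ell^2$ such that $\pi(U_+)$ consists of quasinilpotent operators and is dense in $B(\ell^2)$ for the strong operator topology.
\end{thm}

We obtain $\pi$ as a strong limit of finite-dimensional representations by nilpotent operators. At each step we enlarge the space and change the representation only slightly, in such a way that a new element of $U_+$ approximates a prescribed operator. The hypotheses of the theorem are in force until its proof is complete.

\subsection{A pronilpotent completion without center}

We use Chevalley's Lemma (cf.\ \cite[Ch.~III]{Bo72}). Let $M$ be a finitely generated module over a complete noetherian local ring with maximal ideal $\fm$. If a decreasing sequence of submodules has intersection $0$, then each $\fm^kM$ contains one of its terms.

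\begin{lem}\label{lem:completion}
There are a maximal ideal $\fm$ of $\cA$, a non-zero module-finite Lie algebra $\fn$ over the $\fm$-adic completion $\hat\cA$, and a homomorphism $\fl\to\fn$ such that:
\begin{itemize}
\item[\rm(i)] Each $\fn_k:=\fn/\fm^k\fn$ is finite-dimensional and nilpotent, and $\fl\to\fn_k$ is surjective.
\item[\rm(ii)] For each $k_0$, there is a $k\ge k_0$ such that the center of $\fn_k$ maps to $0$ in $\fn_{k_0}$.
\item[\rm(iii)] Some $t\in\fm\hat\cA$ acts injectively on $\fn$.
\end{itemize}
\end{lem}

\begin{proof}
The supports of the modules $C^k\fl/C^{k+1}\fl$ form a decreasing sequence of non-empty closed subsets of $\Spec\cA$. So they contain a common maximal ideal $\fm$, and $\cA/\fm=\C$. Since $\hat\cA$ is faithfully flat over the localization $\cA_\fm$, the lower central series of $\hat\fl:=\hat\cA\otimes_\cA\fl$ is not stationary. Hence $\fn':=\hat\fl/\bigcap_kC^k\hat\fl$ is not nilpotent. By Chevalley's Lemma, $C^{c+1}\fn'\subseteq\fm\fn'$ for some $c$, and therefore $C^{kc+1}\fn'\subseteq\fm^k\fn'$ for all $k$.

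The upper central series of $\fn'$ consists of $\hat\cA$-submodules, so it becomes constant. Let $\fn$ be the quotient of $\fn'$ by its last term. Then $\fn$ is non-zero, has trivial center and satisfies (i). The submodules $\{z\in\fn:[z,\fn]\subseteq\fm^k\fn\}$ decrease and have intersection $0$. So Chevalley's Lemma gives (ii).

The ideal $\{z\in\fn:\fm z=0\}$ is finite-dimensional, so it embeds in some $\fn_k$, and $\fn$ acts nilpotently on it. Since $\fn$ has trivial center, this ideal is $0$. Thus $\fm\hat\cA$ is not an associated prime of $\fn$, and prime avoidance gives (iii).
\end{proof}

\subsection{Matrix coefficients}

Let $Q_k$ be the quotient of $U(\fn_k)$ by the $k$-th power of its augmentation ideal. It is a finite-dimensional quotient $U/I_k$ of $U$, and $U_+=I_1\supseteq I_2\supseteq\cdots$. We call a $U$-module {\it small} if it is finite-dimensional and annihilated by some $I_k$. The matrix coefficients of small modules form the space $\cO:=\bigcup_kQ_k^*\subseteq U^*$.

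Let $G_k$ be the unipotent algebraic group with Lie algebra $\fn_k$, and let $G:=\varprojlim G_k$. The small modules are exactly the finite-dimensional rational modules of the groups $G_k$. We may therefore identify $\cO$ with the algebra $\bigcup_k\cO(G_k)$ of regular functions on $G$. In the same way, we view elements of $\cO\otimes\cO$ both as bilinear forms on $U$ and as functions on $G\times G$. For $\Phi\in\cO$ and $u\in U$ or $u\in U(\fn)$, we define $\Phi_u\in\cO\otimes\cO$ by
\[
\Phi_u(a,b):=\Phi(aub).
\]
We call $\gamma\in\cO\otimes\cO$ {\it attainable} if, for every $i$, there are $u\in I_i$ and $\Phi\in\cO$ with $\Phi_u=\gamma$.

\begin{lem}\label{lem:attain}
The attainable elements span $\cO\otimes\cO$.
\end{lem}

\begin{proof}
The map $(g,g')\mapsto(g,gg')$ is an automorphism of the variety $G_{k_0}\times G_{k_0}$. So $\cO\otimes\cO$ is spanned by the functions $h(g)f(gg')$ with $h,f\in\cO(G_{k_0})$ and $k_0\ge1$. Choose $k$ as in Lemma~\ref{lem:completion}(ii). Then $h$ is a regular function on the closed subgroup $\Ad(G_k)\subseteq{\rm SL}(\fn_k)$. It is therefore a polynomial in the functions
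\[
c(g)=\xi(\Ad(g)y),\qquad y\in\fn,\quad\xi\in\fn_k^*.
\]
Since $\det\Ad(g)=1$, we can choose this polynomial without constant term. It thus suffices to show that
\[
\gamma(g,g')=c_1(g)\cdots c_n(g)f(gg')
\]
is attainable for $n\ge1$ and such functions $c_1,\dots,c_n$.

Fix $i\ge k$. We prove by induction on $n\ge0$ that $\gamma=\Phi_u$ for some $\Phi\in\cO$ and some product $u\in U(\fn)$ of $n$ elements of $\fm^i\fn$. For $n=0$, take $u=1$ and $\Phi=f$. Now let $u$ and $\Phi$ be given, with $\Phi\in\cO(G_j)$ for some $j\ge i$, and let $c(g)=\xi(\Ad(g)y)$.

Since $t$ is injective, $\xi'(t^jx):=\xi(x)$ defines a linear functional on the ideal $\mathfrak h:=t^j\fn$. It vanishes on $\fm^k\mathfrak h$, which contains $[\mathfrak h,\mathfrak h]$. By the Artin--Rees Lemma, $\fm^k\mathfrak h$ also contains $\mathfrak h\cap\fm^{j'}\fn$ for some $j'\ge j$. So $\xi'$ defines an additive character of the normal subgroup $H:=\exp\mathfrak h$ of $G_{j'}$. As a variety with left $H$-action, $G_{j'}$ is the product of $H$ and an affine space. Hence there is a $\Psi\in\cO(G_{j'})$ with
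\[
\Psi(\exp(x)g)=\xi'(x)+\Psi(g)\quad\text{for }x\in\mathfrak h,\ g\in G.
\]
Put $v:=t^jy$. For $s\in\C$ we then have
\[
\Psi(g\exp(sv)g')=s\,c(g)+\Psi(gg')\quad\text{and}\quad\Phi(g\exp(sv)g')=\Phi(gg').
\]
Differentiating the product at $s=0$ gives $(\Phi\Psi)_v(g,g')=c(g)\Phi(gg')$. We apply $u$ to this identity as a left invariant differential operator in $g$. The function $c$ is invariant under right translation by $\exp(\fm^i\fn)$, so we obtain
\[
(\Phi\Psi)_{uv}(g,g')=c(g)\,\Phi_u(g,g').
\]
This completes the induction.

Finally, let $n\ge1$, and let $\Phi\in\cO(G_j)$ with $j\ge i$. We replace $u$ by an element of $U$ with the same image in $U(\fn_j)$. This element lies in $I_i$, and $\Phi_u$ is unchanged.
\end{proof}

\subsection{Linking two modules}

We call a set $S\subseteq U_+$ {\it admissible} if its image in each $Q_k$ is bounded. Adding finitely many elements preserves admissibility. From now on, small modules carry inner products, and direct sums are orthogonal sums of vector spaces. An operator between two summands is extended by zero on the others.

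\begin{lem}\label{lem:link}
Let $(\sigma_E,E)$ and $(\sigma_F,F)$ be small modules, let $T\colon F\to E$ be linear, let $S$ be admissible and let $\eps>0$. Then there are a small module $(\tau,E\oplus W\oplus F)$ and an element $u\in U_+$ such that $\sigma_E(u)=0$, $\sigma_F(u)=0$,
\[
\|\tau(u)-T\|\le\eps\quad\text{and}\quad\|\tau(s)-\sigma_E(s)\oplus0\oplus\sigma_F(s)\|\le\eps\ \text{ for }s\in S .
\]
\end{lem}

\begin{proof}
Write $\sigma^0:=\sigma_E\oplus0\oplus\sigma_F$ on $U_+$. A {\it link} is a small module $(\tau,E\oplus W\oplus F)$ which is block upper triangular, with first diagonal block $\sigma_E$ and last diagonal block $\sigma_F$. We call $T$ {\it exact} if, for every $j$, there are a link $\tau$ and an element $u\in I_j$ with $\tau(u)=T$.

{\it Step 1: Rescaling.} Given a link, choose a basis of $W$ in which the middle block of $\tau(U_+)$ is strictly upper triangular, and let $w=\dim W$. Put
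\[
D_\delta:=\mathrm{diag}(\1_E,\delta,\delta^2,\dots,\delta^w,\delta^{w+1}\1_F).
\]
As $\delta\to0$, the links $D_\delta^{-1}\tau D_\delta$ converge to $\sigma^0$, uniformly on each admissible set. If $\tau(u)=T$, then the rescaled link maps $\delta^{-w-1}u$ to $T$.

{\it Step 2: Sums of exact operators.} Suppose that $T=T_1+\dots+T_p$ with all $T_i$ exact. By Step~1, we can successively choose links $(\tau_i,E\oplus W_i\oplus F)$ and elements $u_i\in U_+$ such that
\begin{itemize}
\item $\tau_i(u_i)=T_i$,
\item $u_i$ is annihilated by $\sigma_E$, $\sigma_F$ and $\tau_1,\dots,\tau_{i-1}$,
\item $\|\tau_i(s)-\sigma^0(s)\|\le\eps/p^2$ for $s\in S\cup\{u_1,\dots,u_{i-1}\}$.
\end{itemize}
On $E\oplus\bigoplus_iW_i\oplus F$, define $\tau:=\sigma^0+\sum_i(\tau_i-\sigma^0)$ on $U_+$. For $a\in U_+$, the operator $(\tau_i-\sigma^0)(a)$ has range in $E\oplus W_i$, and it vanishes on $E$ and on all $W_j$ with $j\ne i$. Products of such operators with different indices are therefore zero. It follows that $\tau$ is multiplicative, so it defines a link. For $u:=\sum_iu_i$, we have
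\[
\tau(u)-T=\sum_{j<i}(\tau_i-\sigma^0)(u_j).
\]
Thus the lemma holds for $T$.

{\it Step 3: The general case.} By Lemma~\ref{lem:attain}, we can write
\[
\sigma_E(a)T\sigma_F(b)=\sum_{i=1}^p\gamma_i(a,b)\,C_i\quad\text{for }a,b\in U,
\]
with attainable $\gamma_i$ and linear maps $C_i\colon F\to E$. Choose $k$ such that $\sigma_E$, $\sigma_F$ and all $\gamma_i$ factor through $Q_k$. Consider the small modules
\[
\tilde E:=\Hom_\C(Q_k,E)\quad\text{and}\quad\tilde F:=Q_k\otimes F,
\]
with the actions $(r\phi)(a)=\phi(ar)$ and $r(b\otimes f)=rb\otimes f$. We have an injective module map $\iota\colon E\to\tilde E$, $\iota(e)(a)=\sigma_E(a)e$, and a surjective module map $\kappa\colon\tilde F\to F$, $\kappa(b\otimes f)=\sigma_F(b)f$. They satisfy
\[
\iota T\kappa=\sum_iT_i,\quad\text{where}\quad T_i(b\otimes f)(a):=\gamma_i(a,b)\,C_if .
\]

We claim that each $T_i\colon\tilde F\to\tilde E$ is exact. Let $j\ge k$. Choose $u\in I_j$ and $\Phi\in Q_{k'}^*$, $k'\ge k$, with $\Phi_u=\gamma_i$. Then
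\[
\Theta\colon Q_{k'}\otimes F\to\Hom_\C(Q_{k'},E)\oplus\tilde F,\qquad
\Theta(b\otimes f):=\big(a\mapsto\Phi(ab)\,C_if,\ \ b\otimes f\big)
\]
is a module map. We view $\tilde E$ as a submodule of the first summand and put $M:=\tilde E+\operatorname{im}\Theta$. The projection $M\to\tilde F$ is surjective and vanishes on $\tilde E$. So a choice of linear complements turns $M$ into a link for $\tilde E$ and $\tilde F$. Moreover, $u\tilde E=0$ and $u\,\Theta(b\otimes f)=(T_i(b\otimes f),0)$. Hence $u$ acts on $M$ as $T_i$, which proves the claim.

Using $\iota$ and a linear section of $\kappa$, write $\tilde E=E\oplus E'$ and $\tilde F=\ker\kappa\oplus F$. Then $\iota T\kappa$ is $T$, extended by zero. By rescaling triangular bases as in Step~1, we choose inner products on $E'$ and $\ker\kappa$ such that the actions on $\tilde E$ and $\tilde F$ are within $\eps/2$ of $\sigma_E\oplus0$ and $0\oplus\sigma_F$ on $S$. Step~2, applied to $\tilde E$, $\tilde F$ and $\iota T\kappa$ with $\eps/2$, now proves the lemma.
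\end{proof}

\begin{lem}\label{lem:step}
Let $(\sigma,E)$ be a non-zero small module, let $T$ be a contraction on $E$, let $S$ be admissible and let $0<\eps\le1$. Then there are a small module $(\tau,H)$, which contains $E$ as a proper Hilbert subspace, and an element $u\in U_+$ such that
\[
\|\tau(u)\|\le2,\qquad\|\tau(u)|_E-T\|\le\eps,
\]
and, for all $s\in S$,
\[
\|\tau(s)\|\le\|\sigma(s)\|+\eps,\qquad\|\tau(s)|_E-\sigma(s)\|\le\eps .
\]
\end{lem}

\begin{proof}
Define $T^{(n)}$ on $E^n$ by $T^{(n)}(v_1,\dots,v_n):=(Tv_2,\dots,Tv_n,0)$. We claim that, for all $n\geq1$ and $\delta>0$, there are a small module $(\tau,E^n\oplus W)$ and an element $u\in U_+$ such that $\sigma(u)=0$,
\[
\|\tau(u)-T^{(n)}\|\le\delta\quad\text{and}\quad\|\tau(s)-\sigma(s)^{\oplus n}\|\le\delta\ \text{ for }s\in S.
\]
For $n=1$, take $\tau=\sigma$ and $u=0$. Suppose that $\tau$ and $u$ are given for $n$ and $\delta/3$. Apply Lemma~\ref{lem:link} to $E$ and $F:=E^n\oplus W$, with the operator $(v_1,\dots,v_n,w)\mapsto Tv_1$, the set $S\cup\{u\}$ and the error $\delta/3$. This gives a module and an element $u'$. That module and $u+u'$ satisfy the claim for $n+1$ and $\delta$.

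Now embed $E$ isometrically in $H:=E^n\oplus W$ by $v\mapsto n^{-1/2}(v,\dots,v)$. On this subspace, $\sigma(s)^{\oplus n}$ agrees with $\sigma(s)$, and $T^{(n)}$ differs from $T$ by at most $n^{-1/2}$ in norm. It remains to take $\delta=\eps/2$ and $n\ge4/\eps^2$.
\end{proof}

\subsection{The limit representation}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
The complex vector space $\fl$ has a countable basis $(e_i)$. Fix a norm on each $Q_k$, and rescale $e_i$ so that its images in $Q_1,\dots,Q_i$ have norm at most $1$. The set
\[
S_1:=\{p!\,e_{i_1}\cdots e_{i_p}:p\ge1,\ i_1,\dots,i_p\ge1\}
\]
spans $U_+$. It is admissible because words of length at least $k$ vanish in $Q_k$.

Choose contractions $T_n$ on $\C^n\subseteq\ell^2$ such that every tail of the sequence $(T_n)$ is strongly dense in the unit ball of $B(\ell^2)$. Start with the trivial module $(\pi_1,H_1)$, $H_1=\C$. Suppose that an admissible set $S_n$ and a small module $(\pi_n,H_n)$ are given, with $H_n=\C^{d_n}$ and $d_n\ge n$. Apply Lemma~\ref{lem:step} to $T_n$ and $S_n$ with $\eps=2^{-n}$. This gives $(\pi_{n+1},H_{n+1})$ and an element $u_n$. We identify $H_n\subsetneq H_{n+1}$ with $\C^{d_n}\subsetneq\C^{d_{n+1}}$ and put $S_{n+1}:=S_n\cup\{u_n\}$.

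For $u\in U_+$, extend $\pi_n(u)$ by zero to $\ell^2$. If $s\in\bigcup_nS_n$, the estimates of Lemma~\ref{lem:step} show that the sequence $\pi_n(s)$ is bounded and converges on each $H_p$. So it converges strongly. Multiplication is strongly continuous on bounded sets, and hence the limits define an algebra homomorphism $\pi\colon U_+\to B(\ell^2)$. The same estimates give
\[
\|\pi(s)\|\le1\ \text{ for }s\in S_1,\qquad\|\pi(u_n)\|\le3,\qquad\|\pi(u_n)|_{H_n}-T_n\|\le2^{1-n}.
\]
Therefore $\pi(u_n)-T_n\to0$ strongly, and $\pi(U_+)$ is strongly dense in $B(\ell^2)$.

Finally, write $u\in U_+$ as a finite linear combination $\sum_wc_ww$ of non-empty words in the $e_i$. A word of length $p$ acts with norm at most $1/p!$. Hence $\|\pi(u)^n\|\le(\sum_w|c_w|)^n/n!$, and $\pi(u)$ is quasinilpotent.
\end{proof}

No reduced representation $\rho$ can be split off from $\pi$ as a tensor factor. Indeed, if $\pi\cong\rho\otimes\1+\1\otimes\pi'$, then $\Spec\pi(z)=\Spec\rho(z)+\Spec\pi'(z)$ has more than one point for some $z\in\fl$. Since strong density implies irreducibility and a scalar commutant, Theorems~\ref{thm:main} and~\ref{thm:wild} give the following criterion.

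\begin{cor}\label{cor:criterion}
For a module-finite Lie algebra $\fl$ over a finitely generated algebra $\cA$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] The lower central series of $\fl$ is stationary.
\item[\rm(ii)] Every factorial bounded representation of $\fl$ on a Banach space is a multiple of a finite tensor product of evaluation representations and a character.
\item[\rm(iii)] Every irreducible bounded representation of $\fl$ on a Hilbert space which has scalar commutant is finite-dimensional.
\end{itemize}
\end{cor}

\begin{ex}
(a) Let $\fg\ne0$ be semisimple, and let $\mathcal I$ be an ideal of a finitely generated algebra. Then $C^k(\fg\otimes\mathcal I)=\fg\otimes\mathcal I^k$. So the classification holds for $\fg\otimes\mathcal I$ exactly when the powers of $\mathcal I$ become constant.

In particular, it fails for $\fg\otimes t\C[t]$. This Lie algebra is generated by $\fg\otimes t$, so our representation satisfies $\|\pi(x\otimes t^n)\|\le C^n\|x\|/n!$. It therefore extends continuously to the germs of holomorphic $\fg$-valued functions which vanish at $0$. Taking $t=z-p$, we obtain a continuous irreducible representation by quasinilpotent operators for the analytic $\fg$-valued functions on the circle which vanish at a point $p$. This is one of the non-unital examples in \cite[\S6.4]{JN13}.

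(b) Let $\fl=\C[t]x\oplus\C[t]y$ with $[x,y]=ty$. This Lie algebra is metabelian, and its lower central series is not stationary. So a solvable Lie algebra of quasinilpotent operators can generate a strongly dense subalgebra of $B(\ell^2)$.
\end{ex}

\subsection{Further problems}

Theorem~\ref{thm:main} holds for every $\cA$, but we have proved its converse only for finitely generated $\cA$. We do not know the right criterion for degenerate families of Lie algebras over algebras such as $C^\infty(X)$. We have also not treated projective representations. In the unitary case they reduce to linear ones (\cite[\S5]{JN13}), and it is natural to ask whether this remains true for factorial Banach representations.

\end{document}
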